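\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\newcommand{\rn}{{\mathbf R}^n}
\newcommand{\zzz}{\mathbf Z}
\newcommand{\cs}{\mathcal S}
\newcommand{\cm}{\mathcal M}
\newcommand{\cq}{\mathcal Q}
\newcommand{\cc}{\mathcal C}
\newcommand{\fn}{\mathfrak N}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\De}{\Delta}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\nx}[1]{\Big\|#1\Big\|_X}

\begin{document}

\title[Square function characterization of Hardy spaces]
{Square function characterization of Hardy spaces: a necessary and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}


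\begin{abstract}
We determine all ball quasi-Banach function spaces $X$ on $\rn$ whose Hardy space $H_X$ is nontrivial and is characterized by the Littlewood--Paley square function. They are the spaces that satisfy a lattice form of Muckenhoupt's $A_\infty$ condition. The lower estimate for the square function already forces this condition, and hence the upper estimate. The proof rests on a quadratic iteration of Carleson measures, and it requires no convexity, doubling or maximal inequality on $X$.
\end{abstract}

\maketitle

\section{Introduction}

D. He \cite{He} characterized the weak Hardy space $H^{p,\infty}$ by the Littlewood--Paley square function, as Peetre \cite{P} had done for $H^p$. Here we find exactly which function spaces can replace $L^{p,\infty}$ in that theorem.

Many sufficient conditions are known. For $L^p(w)$ with $w\in A_\infty$ they go back to Gundy and Wheeden \cite{GW} and Bui \cite{Bui}. Weak spaces of Musielak--Orlicz type and of variable exponent were treated in \cite{LYJ} and \cite{YYYZ}. Sawano, Ho, Yang and Yang \cite{SHYY} attached a Hardy space $H_X$ to every ball quasi-Banach function space $X$. Square function characterizations of $H_X$ appear in \cite{SHYY,CWYZ}, and those of its weak version in Wang, Yang, Yuan and Zhang \cite{WYYZ}. These works assume a vector-valued maximal inequality on $X$, that some power of $X$ is normed, and a maximal inequality on the associate space of that power. Abakumov, Doubtsov and Rutsky \cite{ADR} recently obtained a theorem on the circle from the last two assumptions. For normed spaces, Sawano, Izuki and Noi \cite{SIN}, following Rutsky and Nieraeth, showed that the vector-valued inequality amounts to the scalar one on the space and on its associate.

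The converse results closest to ours concern other operators. Rutsky \cite{R} described the Banach function spaces on which the Riesz transforms are bounded. Johnson and Schechtman \cite{JS} described the rearrangement invariant spaces in which the martingale maximal and square functions have equivalent norms. The link between $A_\infty$ and quadratic Carleson conditions for doubling weights is due to Fefferman, Kenig and Pipher \cite{FKP}. We know of no earlier converse to the square function characterization of $H_X$. One difficulty is that $X$ may have no useful dual. Another is that the Littlewood--Paley kernels have tails, over which an arbitrary $X$ gives no control.

Throughout, as in \cite{He}, $\Psi$ is a radial Schwartz function such that $\wh\Psi$ is nonnegative, $\wh\Psi$ is supported in $\frac67\le|\xi|\le2$, and $\sum_{j\in\zzz}\wh\Psi(2^{-j}\xi)=1$ for $\xi\ne0$. We write $\Psi_t(x)=t^{-n}\Psi(x/t)$ and
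$$
\De_jf=\Psi_{2^{-j}}*f,\qquad Sf=\Big(\sum_{j\in\zzz}|\De_jf|^2\Big)^{1/2}.
$$
The space $H_X$ consists of the tempered distributions $f$ whose grand maximal function $\cm_Nf$ lies in $X$, with $N$ large. We let $M$ be the Hardy--Littlewood maximal operator over cubes and put $M_rg=M(|g|^r)^{1/r}$. We write $X\in A_\infty$ if there is a constant $C$ such that
\begin{equation}\label{A}
\nx{\sum_i\la_i\chi_{Q_i}}\le C\nx{\sum_i\la_i\chi_{E_i}}
\end{equation}
for all finite sequences of cubes $Q_i$, numbers $\la_i\ge0$, and measurable sets $E_i\subset Q_i$ with $|E_i|\ge|Q_i|/2$.

\begin{theorem}\label{main}
Let $X$ be a ball quasi-Banach function space on $\rn$ that contains $(1+|x|)^{-L_0}$ for some $L_0>0$. The following are equivalent.
\begin{enumerate}
\item[(a)] $X\in A_\infty$.
\item[(b)] For every sufficiently large $N$ there is a constant $C$ with the following properties. Every $f\in\cs'(\rn)$ satisfies
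\begin{equation}\label{upper}
\|Sf\|_X\le C\|\cm_Nf\|_X.
\end{equation}
If $f\in\cs'(\rn)$ and $Sf\in X$, then $\cm_N(f-\Pi)\in X$ for exactly one polynomial $\Pi$, and
\begin{equation}\label{lower}
\|\cm_N(f-\Pi)\|_X\le C\|Sf\|_X.
\end{equation}
\item[(c)] For some $N$ and $C$ we have $\|\cm_Nf\|_X\le C\|Sf\|_X$ for all $f\in L^2$.
\item[(d)] For some $r\in(0,1)$ and $C$, all sequences of measurable functions satisfy
\begin{equation}\label{FS}
\nx{\sum_iM_rg_i}\le C\nx{\sum_i|g_i|}.
\end{equation}
\end{enumerate}
\end{theorem}

The assumption $(1+|x|)^{-L_0}\in X$ only excludes the case in which $H_X=\{0\}$ for every $N$. The theorem of \cite{He} is (b) for $X=L^{p,\infty}$. When some power of $X$ is normed, the implication from (d) to (b) is essentially contained in the works quoted above. The main new assertion is that (c) implies (a).

In \cite{He} the Hardy quasi-norm is defined through the Poisson maximal function $M(f;P)$. On an arbitrary $X$ we cannot exchange it for $\cm_Nf$ in advance, so this definition needs its own argument. The answer is the same.

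\begin{theorem}\label{poisson}
Let $X$ be as in Theorem \ref{main}. If $X\in A_\infty$, then
\begin{equation}\label{Peq}
\|M(f;P)\|_X\approx\|Sf\|_X\qquad\text{for all }f\in L^2.
\end{equation}
Conversely, if $X$ is $q$-convex for some $q>0$ and \eqref{Peq} holds, then $X\in A_\infty$.
\end{theorem}

Convexity enters at one step of this converse, and we do not know whether it can be dropped there. The necessity in both theorems comes from Lemma \ref{key} in Section \ref{two}. The corollaries at the end treat weak, weighted and rearrangement invariant spaces.

\section{Background}

\begin{definition}
A ball quasi-Banach function space is a quasi-Banach space $X$ of measurable functions on $\rn$, identified when equal a.e., such that $\chi_B\in X$ for every ball $B$, $|g|\le|h|$ implies $\|g\|_X\le\|h\|_X$, and $0\le g_m\uparrow g$ implies $\|g_m\|_X\uparrow\|g\|_X$ (the Fatou property). Here $\|g\|_X=\infty$ if $g\notin X$. The space is $q$-convex if
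$$
\nx{\Big(\sum_i|g_i|^q\Big)^{1/q}}\le C\Big(\sum_i\|g_i\|_X^q\Big)^{1/q}.
$$
\end{definition}

From now on $X$ is as in Theorem \ref{main}. By the Aoki--Rolewicz theorem there is $\sigma\in(0,1]$ such that
\begin{equation}\label{AR}
\nx{\sum_i|g_i|}^\sigma\le4\sum_i\|g_i\|_X^\sigma.
\end{equation}
The Fatou property extends inequalities such as \eqref{A} and \eqref{AR} to countable sums. To \emph{absorb} means to pass from $\|g\|_X\le\frac12\|g\|_X+B$ to $\|g\|_X\le2B$. Whenever we do so, $|g|$ is bounded by a multiple of $(1+|x|)^{-L_0}$, so $\|g\|_X$ is finite.

\begin{definition}
We set $M(f;\Phi)=\sup_{t>0}|\Phi_t*f|$, and we denote the Poisson kernel by $P$. For a positive integer $N$ we put
$$
\fn_N(\vp)=\int_{\rn}(1+|x|)^N\sum_{|\alpha|\le N+1}|\partial^\alpha\vp|\,dx,\qquad
\cm_Nf=\sup_{\vp\in\cs,\ \fn_N(\vp)\le1}M(f;\vp).
$$
\end{definition}

Translating the test function gives
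\begin{equation}\label{shift}
|\vp_t*f(y)|\le\fn_N(\vp)\,(1+|x-y|/t)^N\,\cm_Nf(x).
\end{equation}
Thus $\cm_N$ is pointwise comparable to its nontangential version, used in \cite{He}. Also $\cm_Nf\ge c_f(1+|x|)^{-N}$ with $c_f>0$ if $f\neq0$, which justifies the comment after Theorem \ref{main}.

We use three auxiliary functions. The first is $\Theta$, given by $\wh\Theta(\xi)=1-\sum_{j\ge0}\wh\Psi(2^{-j}\xi)$. This transform equals $1$ for $|\xi|\le\frac67$ and vanishes for $|\xi|\ge1$.

For the second, call the support of $\wh g$ the spectrum of $g$. Fix a Schwartz function $\kappa\ge0$ with $\kappa(0)=1$ and spectrum in $|\xi|\le\frac14$. For $L>n$ let $\rho_L=\kappa*(1+|\cdot|)^{-L}$. Its spectrum lies in $|\xi|\le\frac14$, and
$$
\rho_L(x)\approx(1+|x|)^{-L},\qquad|\partial^\alpha\rho_L|\le C_{\alpha,L}\,\rho_L.
$$

For the third, let $Q$ be a cube with center $c_Q$ and side $\ell(Q)$, let $tQ$ be its concentric dilate, and put
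$$
\om_Q(x)=\big(\inf\{t\ge1:x\in tQ\}\big)^{-1}\approx\big(1+|x-c_Q|/\ell(Q)\big)^{-1}.
$$
Then
\begin{equation}\label{om}
\om_Q\le\om_R\le2\,\frac{\ell(R)}{\ell(Q)}\,\om_Q\qquad\text{if }Q\subset R.
\end{equation}

The next theorem lists the classical results that we need. We write $\langle g\rangle_{r,Q}=(|Q|^{-1}\int_Q|g|^r)^{1/r}$.

\begin{theorem}\label{known}
Let $0<r\le1$ and $d=[n/r]+1$.
\begin{enumerate}
\item[(a)] If $g\in\cs'$ has spectrum in $|\xi|\le T$, then for all $y,z$
$$|g(y)|\le C(1+T|y-z|)^{n/r}M_rg(z).$$
\item[(b)] Every $g\in\cs'$ satisfies $\|Sg\|_{L^r}\le C\|M(g;\Theta)\|_{L^r}$. For finitely many $g_j\in\cs'$ with spectra in $2^{j-1}\le|\xi|\le2^{j+2}$,
$$
\Big\|\cm_d\Big(\sum_jg_j\Big)\Big\|_{L^r}\le C\Big\|\Big(\sum_j|g_j|^2\Big)^{1/2}\Big\|_{L^r}.
$$
\item[(c)] If $f\in L^2$ and $N\ge d$, then $M(f;P)\le C\cm_Nf\le C'M_r(M(f;P))$.
\item[(d)] For every cube $R$ we have $\sum_{2^{-j}\le\ell(R)}\int_R|\De_jv|^2\le C\|v\|_{BMO}^2|R|$.
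\item[(e)] Let $F\in L^r(Q_0)$ be real. There are dyadic subcubes $Q_1,Q_2,\dots$ of the cube $Q_0$ and disjoint sets $E_i\subset Q_i$ with $|E_i|\ge|Q_i|/2$ such that
$$
|F|\le C\langle F\rangle_{r,Q_0}+C\sum_{i\ge1}\inf_{\gamma\in\mathbf R}\langle F-\gamma\rangle_{r,Q_i}\,\chi_{Q_i}\quad\text{a.e. on }Q_0.
$$
\end{enumerate}
\end{theorem}

Part (a) is Peetre's inequality \cite{P}; one reduces it to Schwartz functions by considering $\kappa(\ve x)g(x)$. Part (b) is the square function characterization of $H^r$ \cite[\S6.4]{G}. Its second half also uses (a) with $r/2$ and the vector-valued maximal inequality \cite{FSvv}. For (c), the mean value inequality for $r$th powers of harmonic functions \cite{FS} gives
$$|P_t*f(y)|\le C(1+|x-y|/t)^{n/r}M_r(M(f;P))(x),$$
and the remaining pointwise bounds are in the proof of \cite[Theorem 6.4.4]{G}. Part (d) is in \cite[\S7.3]{G}. Part (e) is Lerner's formula \cite{L}, in the form given by Hyt\"onen \cite{Hy}, combined with Chebyshev's inequality.

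\section{Properties of $A_\infty$ spaces}

Condition \eqref{A} follows from a weaker one and implies a stronger one. The iteration in the proof is in the spirit of Lerner and P\'erez \cite{LP}.

\begin{proposition}\label{equiv}
The following are equivalent.
\begin{enumerate}
\item[(i)] $X\in A_\infty$.
\item[(ii)] There are $\delta\in(0,1)$ and $C_1$ such that
$$\nx{\sum_i\la_i\chi_{3Q_i}}\le C_1\nx{\sum_i\la_i\chi_{E_i}}$$
for all finite sequences of dyadic cubes $Q_i$, numbers $\la_i\ge0$, and sets $E_i\subset Q_i$ with $|E_i|\ge(1-\delta)|Q_i|$.
\item[(iii)] Inequality \eqref{FS} holds for some $r\in(0,1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Statement (iii) implies (i) because $\chi_{Q_i}\le2^{1/r}M_r\chi_{E_i}$. Statement (i) implies (ii) with $\delta=\frac12$: apply \eqref{A} $2n$ times to shrink $3Q_i$ to $Q_i$, and once more to reach $E_i$.

Assume (ii). The density of a set $E$ in a cube $Q$ is $|E\cap Q|/|Q|$. For $|E|<\infty$, let $H(E)$ be the union of the cubes $3Q$, where $Q$ runs over the maximal dyadic cubes in which $E$ has density greater than $1-\delta$. These $Q$ are disjoint. Hence $|H(E)|<\infty$, and by (ii) the iterates of $H$ satisfy
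\begin{equation}\label{halo}
\nx{\sum_i\la_i\chi_{H^m(E_i)}}\le C_1^m\nx{\sum_i\la_i\chi_{E_i}}
\end{equation}
for arbitrary sets $E_i$ of finite measure.

We claim that $3R\subset H^m(E)$ if $E$ has density greater than $(1-\delta)^m$ in the dyadic cube $R$. This is clear if the density exceeds $1-\delta$. Otherwise the maximal dyadic subcubes of $R$ with density greater than $1-\delta$ are proper, and they cover almost all of $E\cap R$. Their parents lie in $R\cap H(E)$ and have density at most $1-\delta$. Summing over the maximal parents gives $|E\cap R|\le(1-\delta)|H(E)\cap R|$, and the claim follows by induction on $m$.

Any cube $Q$ is covered, up to a null set, by at most $2^n$ dyadic cubes $R$ with $\ell(R)<2\ell(Q)$ and $Q\subset3R$. Therefore $\{M\chi_E>4^n(1-\delta)^m\}\subset H^m(E)$, and
$$
(M\chi_E)^s\le C_s\sum_{m\ge1}(1-\delta)^{ms}\chi_{H^m(E)}.
$$
Fix $s\ge1$ with $C_1(1-\delta)^s<1$. By \eqref{AR} and \eqref{halo},
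\begin{equation}\label{sets}
\nx{\sum_i\la_i(M\chi_{E_i})^s}\le C\nx{\sum_i\la_i\chi_{E_i}}.
\end{equation}

Let $r=1/(2s)$ and $B(x)=\sum_{k\in\zzz}2^k(M\chi_{\{|g|>2^k\}}(x))^s$. In a cube containing $x$, the set $\{|g|>2^k\}$ has density at most $\min\{1,(2^{-k}B(x))^{2r}\}$. Multiplying by $2^{kr}$ and summing gives $M_rg\le CB$. On the other hand $\sum_k2^k\chi_{\{|g|>2^k\}}\le2|g|$. So \eqref{sets} yields \eqref{FS} for functions of bounded support, and the Fatou property removes this restriction.
\end{proof}

\begin{proposition}\label{osc}
Let $X\in A_\infty$, $0<r\le1$, $F\ge0$ and $0\le G\in X$. Suppose that for each cube $Q$ whose side is a power of $2$ there is a real number $\gamma_Q$ with
$$\langle F-\gamma_Q\rangle_{r,Q}\le\inf_QG,$$
and that $\gamma_Q=0$ when $Q$ is large enough. Then $\|F\|_X\le C\|G\|_X$, where $C$ depends only on $X$, $n$ and $r$.
\end{proposition}

\begin{proof}
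Apply Theorem \ref{known}(e) on $Q_0=[-2^m,2^m)^n$ with $m$ large. It gives $F\chi_{Q_0}\le CG+C\sum_i(\inf_{Q_i}G)\chi_{Q_i}$. Since $\sum_i(\inf_{Q_i}G)\chi_{E_i}\le G$, \eqref{A} shows that $\|F\chi_{Q_0}\|_X\le C\|G\|_X$. Let $m\to\infty$.
\end{proof}

\begin{lemma}\label{poly}
If $X\in A_\infty$, then $1\notin X$. For any $X$, if $\cm_N(f-\Pi)\in X$ for some $f\in L^2$ and some polynomial $\Pi\ne0$, then $1\in X$.
\end{lemma}

\begin{proof}
Take $Q_i=[-2^i,2^i]^n$, $E_i=Q_i\setminus Q_{i-1}$ and $\la_i=1$ for $1\le i\le m$ in \eqref{A}. We get $m\|\chi_{Q_1}\|_X\le C\|1\|_X$ for every $m$.

For the second assertion, choose $\alpha$ such that $\partial^\alpha\Pi$ is a constant $c\ne0$. Then $(\partial^\alpha\Theta)_t*\Pi=ct^{|\alpha|}$, while $(\partial^\alpha\Theta)_t*f\to0$ uniformly as $t\to\infty$. So $\cm_N(f-\Pi)$ has a positive lower bound.
\end{proof}

\section{Two consequences of the lower estimate}\label{two}

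In this section we draw conclusions from the inequality
\begin{equation}\label{R}
\|f\|_X\le C\|Sf\|_X\qquad\text{for all }f\in L^2,
\end{equation}
in which no maximal function occurs. Call $h$ \emph{admissible} for a dyadic cube $Q$ if
$$
h=\sum_{\ell(R)\le\ell(Q)}a_R\,\om_R^{n+1},
$$
where $R$ runs over dyadic cubes, $a_R\ge0$, and $\sum_{R\subset R'}a_R|R|\le|R'|$ for every dyadic cube $R'$. Such functions may be unbounded. The first consequence of \eqref{R} is that $X$ treats them as if they were bounded.

\begin{proposition}\label{mult}
Assume \eqref{R} and let $L>\max\{n,L_0\}$. There is a constant $C$ such that
$$
\nx{\sum_i\la_i\,\om_{Q_i}^L\,h_i}\le C\nx{\sum_i\la_i\,\om_{Q_i}^L}
$$
for all finite sequences of dyadic cubes $Q_i$, numbers $\la_i\ge0$, and functions $h_i$ admissible for $Q_i$.
\end{proposition}

We deduce this from a lemma that does not involve $X$. It is a quadratic variant of Rubio de Francia's construction of majorants, and its point is the square root in \eqref{keyeq}.

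\begin{lemma}\label{key}
Let $L>n$, and let $h$ be admissible for $[0,1)^n$, with finitely many nonzero terms. There are a bounded function $v\ge0$ and a function $f\in L^2$ such that
\begin{equation}\label{keyeq}
h\le Cv,\qquad|f-\rho_Lv|\le C\rho_L,\qquad Sf\le C\rho_L\sqrt v,
\end{equation}
where $C$ depends only on $n$, $L$ and $\Psi$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{mult}]
By the Fatou property we may assume that each $h_i$ is a finite sum. The operator $S$ commutes with translations and dyadic dilations, so we can transfer the lemma to $Q_i$. We obtain functions $\rho^{(i)}\approx\om_{Q_i}^L$, $v_i$ and $f_i$ that satisfy \eqref{keyeq} with $h=h_i$. Put
$$
V=\sum_i\la_i\rho^{(i)}v_i,\qquad G=\sum_i\la_i\rho^{(i)},\qquad f=\sum_i\la_if_i.
$$
Then $V\le|f|+CG$. Since $S$ is sublinear and $\sqrt{v_i}\le\eta v_i+\eta^{-1}$, we also have $Sf\le C\eta V+C\eta^{-1}G$ for $0<\eta<1$. Now \eqref{R} gives
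$$
\|V\|_X\le C\eta\|V\|_X+C\eta^{-1}\|G\|_X.
$$
We take $\eta$ small and absorb. As $h_i\le Cv_i$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Let $\Gamma_j(x)=2^{jn}\rho_{n+1}(2^jx)$. For a sequence $b=(b_j)_{j=0}^J$ of bounded nonnegative functions, define
$$
Tb=\sum_{j=0}^J\Gamma_j*b_j,\qquad\|b\|_\cc=\sup_{R\text{ dyadic}}\frac1{|R|}\sum_{2^{-j}\le\ell(R)}\int_Rb_j.
$$
Allowing all cubes in the supremum changes it by at most a dimensional factor. All constants below are independent of $J$.

We first recall why $Tb$ lies in $BMO$. Let $R$ be any cube. If $2^{-j}\le\ell(R)$, then $\int_R\Gamma_j(x-y)\,dx\le C\om_R(y)^{n+1}$. Tiling $\rn$ by translates of $R$, we obtain
\begin{equation}\label{avg}
\int_R\ \sum_{2^{-j}\le\ell(R)}\Gamma_j*b_j\le C\|b\|_\cc|R|.
\end{equation}
The averages of $b_j$ over dyadic cubes of side $2^{-j}$ are at most $\|b\|_\cc$, so $|\nabla\Gamma_j*b_j|\le C2^j\|b\|_\cc$. Hence the sum of the terms with $2^{-j}>\ell(R)$ oscillates by at most $C\|b\|_\cc$ on $R$. Thus $\|Tb\|_{BMO}\le C\|b\|_\cc$, and by Theorem \ref{known}(d)
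\begin{equation}\label{quad}
\big\|\big(|\De_jTb|^2\big)_{j=0}^J\big\|_\cc\le C_0\|b\|_\cc^2.
\end{equation}

Let $a_j=\sum_{\ell(R)=2^{-j}}a_R\chi_R$, and choose $J$ with $a_j=0$ for $j>J$. Then $\|a\|_\cc\le1$ and $h\le CTa$. Put $\ve=1/(4C_0)$, and define successively for $j=J,J-1,\dots,0$
$$
b_j=a_j+\ve\,\Big|\De_j\sum_{j<i\le J}\Gamma_i*b_i\Big|^2.
$$
These functions are bounded. The spectrum of $\Gamma_i*b_i$ lies in $|\xi|\le2^{i-2}$, so
\begin{equation}\label{tri}
\De_j(\Gamma_i*b_i)=0\qquad\text{for }i\le j.
\end{equation}
Let $b^{(k)}$ be the sequence $b$ with the entries of index less than $k$ replaced by zero. By \eqref{tri}, $b_j=a_j+\ve|\De_jTb^{(k+1)}|^2$ for $k\le j\le J$. Therefore \eqref{quad} gives
$$
\|b^{(k)}\|_\cc\le1+\tfrac14\|b^{(k+1)}\|_\cc^2.
$$
Starting from $b^{(J+1)}=0$, we conclude that $\|b\|_\cc\le2$.

Set $v=Tb$. Using \eqref{tri} again, we find
\begin{equation}\label{fixed}
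v=Ta+\ve\sum_{j=0}^J\Gamma_j*|\De_jv|^2.
\end{equation}
In particular $h\le Cv$. By \eqref{avg} the integrals of $v$ over unit cubes are at most $C$, so $|\Theta*v|\le C$. The function
$$
f=\rho_L\,(v-\Theta*v)=\sum_{j=0}^J\rho_L\,\De_jv
$$
therefore lies in $L^2$ and satisfies $|f-\rho_Lv|\le C\rho_L$.

The spectrum of $\rho_L\De_jv$ lies in $2^{j-1}\le|\xi|\le2^{j+2}$, so $\De_k$ annihilates this function unless $|k-j|\le2$. Since $j\ge0$, we have $\rho_L(y)\le C\rho_L(x)(1+2^j|x-y|)^L$. The rapid decay of $\Psi$ and the Cauchy--Schwarz inequality then give, for $|k-j|\le2$,
$$
|\De_k(\rho_L\De_jv)|\le C\rho_L\cdot(\Gamma_j*|\De_jv|)\le C\rho_L\cdot\big(\Gamma_j*|\De_jv|^2\big)^{1/2}.
$$
Summing the squares and using \eqref{fixed}, we get $(Sf)^2\le C\ve^{-1}\rho_L^2\,v$.
\end{proof}

The second consequence of \eqref{R} replaces a sum of tails by a supremum. It is a lattice counterpart of Sawyer's estimate of Marcinkiewicz integrals for $C_p$ weights \cite{Saw}. By a \emph{family} we mean a finite set of dyadic cubes $Q$ with coefficients $\la_Q>0$. We shall use that
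\begin{equation}\label{levels}
\sum_{k\in\zzz}2^kw_k^{2}\le4\sup_{k\in\zzz}2^kw_k\qquad\text{if }0\le w_k\le1.
\end{equation}
Indeed, if $W$ is the supremum, the $k$th term is at most $\min\{2^k,2^{-k}W^2\}$.

\begin{proposition}\label{saw}
Assume \eqref{R} and let $b\ge L_0$. For a cube $Q$ of a family, put $\mu_Q=\sum_{R\supseteq Q}\la_R$. Then, with $C$ independent of the family,
$$
\nx{\sum_Q\la_Q\,\om_Q^{2b+n+1}}\le C\nx{\sup_Q\mu_Q\,\om_Q^b}.
$$
\end{proposition}

\begin{proof}
Let $L=2b+n+1$, and let $\cq_k$ consist of the cubes of the family with $2^{k-1}<\mu_Q\le2^k$. Considering the smallest cube of $\cq_k$ that contains a given point, we see that $\sum_{R\in\cq_k}\la_R\chi_R\le2^k$. Hence, for $Q\in\cq_k$, the function
$$
h_Q=\sum_{R\in\cq_k,\ \ell(R)\le\ell(Q)}2^{-k}\la_R\,\om_R^{n+1}
$$
is admissible for $Q$. For nonempty $\cq_k$ put $G_k=\sum_{Q\in\cq_k}\la_Q\om_Q^L$ and $w_k=\max_{Q\in\cq_k}\om_Q^b$. Expanding the square and ordering each pair of cubes by size, we get
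$$
G_k^2\le2\cdot2^kw_k^2\sum_{Q\in\cq_k}\la_Q\om_Q^Lh_Q.
$$
Thus $G_k\le\eta\sum_{Q\in\cq_k}\la_Q\om_Q^Lh_Q+\eta^{-1}2^kw_k^2$ for every $\eta>0$. Summing in $k$ and using \eqref{levels} gives
$$
\sum_Q\la_Q\om_Q^L\le\eta\sum_Q\la_Q\om_Q^Lh_Q+8\eta^{-1}\sup_Q\mu_Q\om_Q^b.
$$
By Proposition \ref{mult}, the first term on the right can be absorbed when $\eta$ is small.
\end{proof}

Given a family, write $W_b=\sup_Q\la_Q\om_Q^b$. We call $X$ \emph{doubling} if there are $b\ge L_0$, $K\ge1$ and $C$ such that every family satisfies
\begin{equation}\label{D}
\|W_b\|_X\le C\nx{\sup_Q\la_Q\chi_{KQ}}.
\end{equation}
In that case \eqref{D} also holds with $K=1$. To see this, fix $m$ with $2^m\ge2K$, and replace each $Q$ by a dyadic subcube $Q'$ of side $2^{-m}\ell(Q)$ with a vertex at $c_Q$. Then $KQ'\subset Q$, and $\om_Q\le2^{m+1}\om_{Q'}$ by \eqref{om}.

\begin{corollary}\label{RD}
If $X$ is doubling and satisfies \eqref{R}, then $X\in A_\infty$.
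\end{corollary}

\begin{proof}
We have $\sup_Q\mu_Q\chi_Q=\sum_Q\la_Q\chi_Q$. So Proposition \ref{saw} and \eqref{D} with $K=1$ give, for $L=2b+n+1$ and dyadic cubes $Q_i$,
\begin{equation}\label{tails}
\nx{\sum_i\la_i\om_{Q_i}^L}\le C\nx{\sum_i\la_i\chi_{Q_i}}.
\end{equation}
Repeated cubes are allowed here, since their coefficients can be added.

Let $m$ be a positive integer, $\delta=2^{-(n+1)m}$, and let $F$ be a subset of a dyadic cube $Q$ with $|F|\le\delta|Q|$. For $1\le s\le m$, let $\mathcal R_s$ consist of the maximal dyadic subcubes of $Q$ in which $F$ has density greater than $2^{-(n+1)s}$, and let $\mathcal R_0=\emptyset$. The cubes of $\mathcal R_s$ are proper subcubes of $Q$, so the density of $F$ in them is at most $2^{n-(n+1)s}$. Hence the cubes of $\mathcal R_{s-1}$ cover at most half of any $R\in\mathcal R_s$. The uncovered parts are pairwise disjoint, and therefore
$$
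h=\frac12\sum_{s=1}^m\sum_{R\in\mathcal R_s}\om_R^{n+1}
$$
is admissible for $Q$. Moreover $h\ge m/2$ a.e. on $F$. By Proposition \ref{mult} and \eqref{tails},
\begin{equation}\label{small}
\nx{\sum_i\la_i\chi_{F_i}}\le\frac Cm\nx{\sum_i\la_i\chi_{Q_i}}\quad\text{if }F_i\subset Q_i,\ |F_i|\le\delta|Q_i|.
\end{equation}
Fix a large $m$, and let $E_i\subset Q_i$ satisfy $|E_i|\ge(1-\delta)|Q_i|$. By \eqref{small} the contribution of the sets $Q_i\setminus E_i$ can be absorbed, so $\|\sum_i\la_i\chi_{Q_i}\|_X\le C\|\sum_i\la_i\chi_{E_i}\|_X$. Since $\chi_{3Q}\le3^L\om_Q^L$, \eqref{tails} now gives condition (ii) of Proposition \ref{equiv}.
\end{proof}

\begin{remark}\upshape
The constant in \eqref{R} does not control the constants in \eqref{D}. On the line, Plancherel's theorem gives \eqref{R} for $X=L^2(x^{2k}dx)$ with constant $\sqrt2$ for all positive integers $k$, because at most two of the spectra of the functions $x^k\De_jf$ meet at any point. Doubling will be obtained from the maximal functions.
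\end{remark}

\section{Square function characterization of $H_X$}

Call a family \emph{reduced} if its coefficients are powers of $2$ and $\la_Q>\la_R$ whenever $Q\subsetneq R$. In such a family $\mu_Q\le2\la_Q$, and cubes with the same coefficient are disjoint. Any family becomes reduced if we round its coefficients up to powers of $2$ and then discard each cube that lies in another one with at least the same coefficient. By \eqref{om}, this changes $W_b$ and $\sup_Q\la_Q\chi_{KQ}$ pointwise by a factor of at most $2$. So inequalities between these functions need only be proved for reduced families.

\begin{proof}[Proof of Theorem \ref{main}]
Statements (a) and (d) are equivalent by Proposition \ref{equiv}.

\smallskip
\emph{(b) implies (c).} Uniqueness for $f=0$ shows that $1\notin X$. By Lemma \ref{poly}, the polynomial in \eqref{lower} is then zero when $f\in L^2$.

\smallskip
\emph{(c) implies (a).} Inequality \eqref{R} holds because $|f|\le C\cm_Nf$ a.e. for $f\in L^2$. By Corollary \ref{RD} it suffices to prove \eqref{D}.

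Take a reduced family and let $\psi_Q(x)=\Psi((x-c_Q)/\ell(Q))$. These functions are real, and $S\psi_Q\le C_L\om_Q^L$ for every $L$. As in Bang's lemma \cite{Bang}, choose signs $\ve_Q$ that maximize the $L^2$ norm of $f=\sum_Q\ve_Q\la_Q\psi_Q$. The inequality $\|f-2\ve_Q\la_Q\psi_Q\|_{L^2}\le\|f\|_{L^2}$ says that $\ve_Q\int f\psi_Q\ge\la_Q\|\psi_Q\|_{L^2}^2$. Hence
$$
|\Psi_{\ell(Q)}*f(c_Q)|\ge\la_Q\|\Psi\|_{L^2}^2
$$
for every cube of the family. With $b=\max\{N,L_0\}$, \eqref{shift} gives $W_b\le C\cm_Nf$. By (c) and Proposition \ref{saw},
$$
\|W_b\|_X\le C\|Sf\|_X\le C\nx{\sum_Q\la_Q\om_Q^{2(b+1)+n+1}}\le C\|W_{b+1}\|_X.
$$
But $W_{b+1}\le\sup_Q\la_Q\chi_{KQ}+K^{-1}W_b$. Taking $K$ large and absorbing, we obtain \eqref{D}.

\smallskip
\emph{(a) implies (b).} Take $r$ from (d), so that $M_r$ is bounded on $X$. Let $d=[n/r]+1$ and $N\ge2d$. If $Q$ is the unit cube centered at the origin, then $dr>n$ implies
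\begin{equation}\label{wt}
\big\|(1+|\cdot|)^{-d}g\big\|_{L^r}\le C\inf_QM_rg.
\end{equation}
Let $I\subset\zzz$ be finite and $f_I=\sum_{j\in I}\De_jf$. We apply Proposition \ref{osc} to the two pairs
\begin{align*}
F&=\Big(\sum_{j\in I}|\De_jf|^2\Big)^{1/2},&G&=CM_r(\cm_Nf)&&\text{when }\cm_Nf\in X,\\
F&=\cm_Nf_I,&G&=CM_r(Sf)&&\text{when }Sf\in X,
\end{align*}
with $C$ independent of $f$ and $I$. After a translation and a dyadic dilation, which only shifts $I$, we may assume that $Q$ is the unit cube centered at the origin. The numbers $\gamma_Q$ below vanish if $I\subset\{j\ge1\}$, and this is the case when the original cube is large enough.

For the first pair let $\gamma_Q=(\sum_{j\in I,\,j\le0}|\De_jf(0)|^2)^{1/2}$. For $x\in Q$,
$$
|F(x)-\gamma_Q|\le\sum_{j\le0}|\De_jf(x)-\De_jf(0)|+\Big(\sum_{j\ge1}|\De_jf(x)|^2\Big)^{1/2}.
$$
By \eqref{shift}, applied to the derivatives of $\Psi$, the $j$th term of the first sum is at most $C2^j\cm_Nf(x)$. Fix $\zeta\in C_c^\infty$ equal to $1$ on $3Q$, and put $g=\zeta f-\Theta*(\zeta f)$. For $j\ge1$ we have $\De_jf=\De_jg+\De_j((1-\zeta)f)$. At $x$ the last term equals $\vp_{2^{-j}}*f(x)$, where $\vp(z)=\Psi(z)(1-\zeta(x-2^{-j}z))$. This $\vp$ vanishes for $|z|<2^j$, so $\fn_N(\vp)\le C2^{-j}$. Therefore
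\begin{equation}\label{first}
|F-\gamma_Q|\le C\cm_Nf+Sg\qquad\text{on }Q.
\end{equation}

Next, $\Theta_t*g=(\Theta_t-\Theta_t*\Theta)*(\zeta f)$ vanishes for $t\ge2$. For $t<2$ and any $x\in\rn$, the functions
$$z\mapsto\Theta(z)\zeta(x-tz)\quad\text{and}\quad z\mapsto(\Theta_t*\Theta)(z)\zeta(x-z)$$
have $\fn_N$ at most $C(1+|x|)^{-d}$. Hence $M(g;\Theta)\le C(1+|x|)^{-d}\cm_Nf$. Theorem \ref{known}(b), \eqref{wt} and \eqref{first} now give $\langle F-\gamma_Q\rangle_{r,Q}\le C\inf_QM_r(\cm_Nf)$. We apply Proposition \ref{osc} and let $I$ increase to $\zzz$. This proves \eqref{upper}.

For the second pair let $A=\inf_QM_r(Sf)$, which is finite. Choose $\wt\Psi$ whose Fourier transform lies in $C_c^\infty(\rn\setminus\{0\})$ and equals $1$ on the spectrum of $\Psi$. If $\fn_N(\vp)\le1$, then
\begin{equation}\label{canc}
\int_{\rn}\big(|\vp_s*\wt\Psi|+|\vp_s*\nabla\wt\Psi|\big)(1+|x|)^d\,dx\le C\min\{1,s^{-d-1}\}.
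\end{equation}
This is immediate for $s\le1$. For $s>1$, write $\wt\Psi=\sum_{|\alpha|=N+1}\partial^\alpha\Psi^\alpha$ with $\Psi^\alpha\in\cs$ and move the derivatives to $\vp_s$. The integral is then at most $Cs^{d-N-1}$.

Now $\vp_t*\De_jf=(\vp_{2^jt}*\wt\Psi)_{2^{-j}}*\De_jf$. So \eqref{canc} and Theorem \ref{known}(a) show that on $Q$
\begin{equation}\label{piece}
|\vp_t*\De_jf|+2^{-j}|\nabla(\vp_t*\De_jf)|\le CA\,(1+2^j)^d\min\{1,(2^jt)^{-d-1}\}.
\end{equation}
Split $f_I=f^-+f^+$ according to whether $j\le0$ or $j\ge1$, and let $\gamma_Q=\cm_Nf^-(0)$. By \eqref{piece}, $\gamma_Q$ is finite and
$$|F-\gamma_Q|\le CA+\cm_Nf^+\qquad\text{on }Q.$$
The same estimate gives $|\vp_t*f^+|\le CA$ on $Q$ for $t\ge1$. For $t<1$ and $x\in Q$ we write
$$
\vp_t*f^+(x)=\wt\vp_t*(\rho_df^+)(x),\qquad\wt\vp(z)=\vp(z)/\rho_d(x-tz).
$$
Here $\fn_d(\wt\vp)\le C$, because $|\partial^\alpha(1/\rho_d)(y)|\le C_\alpha(1+|y|)^d$ and $N\ge2d$. Consequently
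$$
|F-\gamma_Q|\le CA+C\cm_d(\rho_df^+)\qquad\text{on }Q.
$$
Theorem \ref{known}(b) with $g_j=\rho_d\De_jf$, followed by \eqref{wt}, gives
$$\|\cm_d(\rho_df^+)\|_{L^r}\le C\|\rho_d\,Sf\|_{L^r}\le CA.$$
So Proposition \ref{osc} applies, and $\|\cm_Nf_I\|_X\le C\|Sf\|_X$ uniformly in $I$.

We pass to the limit by the compactness argument of \cite{He}. By \eqref{shift},
$$
|\langle f_I,\vp\rangle|\le C\fn_N(\vp)\inf_{|z|\le1}\cm_Nf_I(z)\le C\fn_N(\vp)\|Sf\|_X.
$$
Since $\cs$ is separable, $f_I$ converges in $\cs'$ to some $u$ along a sequence of sets $I$ increasing to $\zzz$. Then $\cm_Nu\le\liminf\cm_Nf_I$, so $\|\cm_Nu\|_X\le C\|Sf\|_X$. The distribution $\wh f-\wh u$ is supported at the origin, so $\Pi=f-u$ is a polynomial. This proves \eqref{lower}. By Lemma \ref{poly}, no nonzero polynomial has its grand maximal function in $X$, and hence $\Pi$ is unique.
\end{proof}

We derived doubling from the slow decay of $\cm_Nf$. The Poisson maximal function may decay rapidly, so for Theorem \ref{poisson} we use the upper estimate instead. The next lemma exploits the fact that $\Psi$ cannot decay exponentially.

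\begin{lemma}\label{atoms}
Let $K\ge2$, and let $k$ be a sufficiently large power of $2$, depending on $K$. Put $Q^k=[-k/2,k/2]^n$. There are functions $a^1,\dots,a^m$, supported in $Q^k$, bounded by $1$ and orthogonal to the polynomials of degree less than $k$, such that
$$
\max_\nu|\Psi*a^\nu|\ge e^{-k}\qquad\text{on }KQ^k.
$$
Their number satisfies $m\le C^kK^n$, with $C$ independent of $k$ and $K$.
\end{lemma}

\begin{proof}
If $|a|\le1$, then $|\nabla\Psi*a|\le\|\nabla\Psi\|_{L^1}$. Also $KQ^k$ has a $ce^{-k}$-net with at most $C^kK^n$ points. It therefore suffices to find, for each $x\in KQ^k$, one function $a$ of the stated kind with $|\Psi*a(x)|\ge2e^{-k}$. Write $x=s\theta$ with $|\theta|=1$ and $0\le s\le\sqrt nKk$.

Let $\tau$ be the largest value of $|\xi|$ on the spectrum of $\Psi$. Then $\frac{12}7\le\tau\le2$, since $\wh\Psi=1$ for $1\le|\xi|\le\frac{12}7$. Fix a nonzero smooth radial function $0\le\beta\le1$ supported in $|x|\le\frac1{10}$. Its transform $\wh\beta(\xi)=\int\beta(x)e^{-2\pi ix\cdot\xi}dx$ is positive for $|\xi|\le2$. Define $a_0$ by
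$$
\wh{a_0}(\xi)=\sin^k\Big(\frac{\pi\,\xi\cdot\theta}{2\tau}\Big)\wh\beta(\xi).
$$
The sine is the transform of a measure of total variation $1$ on the points $\pm\theta/(4\tau)$. So $|a_0|\le1$ and $a_0$ is supported in $|x|\le k/4$. Its moments of order less than $k$ vanish.

Let $B=\int\wh\Psi\wh\beta$ and
$$
\phi(z)=B^{-1}\int_{\rn}\wh\Psi(\xi)\,\wh{a_0}(\xi)\,e^{2\pi iz(\tau+\xi\cdot\theta)}\,d\xi.
$$
This entire function is bounded by $1$ in the closed upper half-plane, and $B|\phi(t)|=|\Psi*a_0(t\theta)|$ for real $t$. Since $k$ is even, $\phi(ik)^{1/k}$ is the $L^k$ norm of
$$
\Big|\sin\frac{\pi\,\xi\cdot\theta}{2\tau}\Big|\,e^{-2\pi(\tau+\xi\cdot\theta)}
$$
with respect to the radial probability measure $B^{-1}\wh\Psi\wh\beta\,d\xi$. On the support of that measure, this continuous function has maximum $1$, attained at $-\tau\theta$. Hence $k^{-1}\log\phi(ik)\to0$ as $k\to\infty$, independently of $\theta$.

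The function $\log|\phi|$ is subharmonic and nonpositive in the upper half-plane, so
$$
\log\phi(ik)\le\frac1\pi\int_{\mathbf R}\frac{k\log|\phi(t)|}{k^2+t^2}\,dt\le c_K\max_{|t-s|\le k/4}\log|\phi(t)|,
$$
where $c_K>0$ depends only on $K$ and $n$. For large $k$, uniformly in $x$, there is thus a real $t$ with $|t-s|\le k/4$ and $B|\phi(t)|\ge2e^{-k}$. We take $a=a_0(\,\cdot-(s-t)\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poisson}]
If $X\in A_\infty$, then \eqref{Peq} follows from Theorem \ref{main} and Theorem \ref{known}(c). Conversely, \eqref{Peq} implies \eqref{R}, so by Corollary \ref{RD} we only have to prove \eqref{D}. Let $K$ and $k$ be as in Lemma \ref{atoms} and put $b=k/2$. The constants $C$ below do not depend on $K$ or $k$.

Let $a$ be one of the functions $a^\nu$, and let $a_Q(x)=a(k(x-c_Q)/\ell(Q))$ for a dyadic cube $Q$. We claim that
\begin{equation}\label{Ptail}
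|P_t*a_Q|\le C^k\,\om_Q^k\cdot(P_t*\chi_Q).
\end{equation}
This is trivial at points where $s=1/\om_Q(x)$ is at most $8\sqrt n$. Suppose that $s>8\sqrt n$ and $y\in Q$. The formula $P_t(u)=c_nt(t^2+u\cdot u)^{-(n+1)/2}$ shows that
$$z\mapsto P_t\big(x-c_Q-z(y-c_Q)\big)$$
is analytic and bounded by $CP_t(x-y)$ for $|z|\le s/(4\sqrt n)$. By Cauchy's estimates, its Taylor polynomial of degree $k-1$ approximates it at $z=1$ with error at most $C(4\sqrt n/s)^kP_t(x-y)$. The approximation is a polynomial in $y$ of degree less than $k$, so it integrates to zero against $a_Q$. This proves \eqref{Ptail}.

Take a reduced family and let $f_\ve=\sum_Q\ve_Q\la_Qa_Q$, with arbitrary signs $\ve_Q$. Cubes with equal coefficients are disjoint, so \eqref{Ptail} and \eqref{levels} give
$$
M(f_\ve;P)\le C^k\sum_i2^i\max_{\la_Q=2^i}\om_Q^{2b}\le4C^kW_b.
$$
If $\ve$ and $\ve'$ differ only at $Q$, then $2\la_QSa_Q\le Sf_\ve+Sf_{\ve'}$. Hence at each point $Sf_\ve\ge\sup_Q\la_QSa_Q$ for at least half of the choices of signs. Writing $\mathbb E$ for the average over signs and using $q$-convexity and \eqref{Peq}, we get
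$$
\nx{\sup_Q\la_QSa_Q}\le\big\|\big(2\,\mathbb E\,(Sf_\ve)^q\big)^{1/q}\big\|_X\le C\max_\ve\|Sf_\ve\|_X\le C^k\|W_b\|_X.
$$
Since $k/\ell(Q)$ is a power of $2$, Lemma \ref{atoms} shows that $\max_\nu Sa_Q^\nu\ge e^{-k}$ on $KQ$. Summing over $\nu$ by \eqref{AR}, we obtain
\begin{equation}\label{gain}
\nx{\sup_Q\la_Q\chi_{KQ}}\le C^kK^{n/\sigma}\|W_b\|_X.
\end{equation}
This extends to all families and, by the Fatou property, to countable ones.

Given a family, apply \eqref{gain} to all the dyadic ancestors $Q^{(l)}$, $l\ge0$, of its cubes, where $Q^{(l)}$ has side $2^l\ell(Q)$ and coefficient $2^{-lb}\la_Q$. A cube that occurs more than once keeps its largest coefficient. By \eqref{om}, $W_b$ grows at most by the factor $2^b$. On the other hand $KQ^{(l)}\supset2^{l-1}KQ$. So each $x\notin KQ$ lies in some $KQ^{(l)}$ with $2^{-l}\ge K\om_Q(x)/4$. It follows that
$$
\nx{\sup_Q\la_Q\,\om_Q^b\,\chi_{\rn\setminus KQ}}\le\big(CK^{-1/2}\big)^kK^{n/\sigma}\|W_b\|_X.
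$$
Choose first $K$ with $CK^{-1/2}\le\frac12$, and then $k\ge2L_0$ so large that the right side can be absorbed. We arrive at \eqref{D}.
\end{proof}

We finish with three classes of examples. The weak space $WX$ is defined by $\|g\|_{WX}=\sup_{\alpha>0}\alpha\|\chi_{\{|g|>\alpha\}}\|_X$. It is a ball quasi-Banach function space that contains $X$; see \cite{WYYZ}. For the square function $S$, no separate hypothesis on $WX$ is needed.

\begin{corollary}\label{weak}
If $X\in A_\infty$, then $WX\in A_\infty$. Hence Theorem \ref{main}(b) holds for $WX$.
\end{corollary}

\begin{proof}
We check Proposition \ref{equiv}(ii) for $WX$ with $\delta=\frac12$. The triples of dyadic cubes fall into $3^n$ classes, within each of which any two cubes are nested or disjoint \cite{LN}. We may assume that all the cubes $3Q_i$ belong to one class. Let $G=\sum_i\la_i\chi_{3Q_i}$ and $g=\sum_i\la_i\chi_{E_i}$. By homogeneity it suffices to show that $\|\chi_{\{G>1\}}\|_X\le C\|g\|_{WX}$.

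Let $\Omega=\{g>1\}$. The cubes $3Q_i$ with $|Q_i\cap\Omega|>|Q_i|/4$ lie in the set $\{M\chi_\Omega>3^{-n}/4\}$. By \eqref{FS}, the characteristic function of this set has quasi-norm at most $C\|\chi_\Omega\|_X\le C\|g\|_{WX}$.

From now on we sum over the remaining indices only. Put
$$
G_0=\sum_i\la_i\chi_{3Q_i},\qquad g_0=\sum_i\la_i\chi_{E_i\setminus\Omega},\qquad\mu_i=\sum_{3Q_l\supseteq3Q_i}\la_l.
$$
Then $G_0^2\le2\sum_i\la_i\mu_i\chi_{3Q_i}$, and $\mu_i\le G_0$ on $Q_i$. Since $|E_i\setminus\Omega|\ge|Q_i|/4$, \eqref{FS} gives $\|G_0^2\|_X\le C\|G_0g_0\|_X$. We use $G_0g_0\le\eta G_0^2+\eta^{-1}g_0^2$ and absorb. As $g_0\le\min\{g,1\}$, \eqref{AR} then yields
$$
\|\chi_{\{G_0>1\}}\|_X\le C\|g_0^2\|_X\le C\nx{\sum_{k\ge0}4^{-k}\chi_{\{g>2^{-k-1}\}}}\le C\|g\|_{WX}.
$$
This completes the proof.
\end{proof}

\begin{corollary}
Let $0<p<\infty$, and let $w>0$ satisfy $\int w(x)(1+|x|)^{-L}dx<\infty$ for some $L$. Let $X$ be $L^p(w)$ or $L^{p,\infty}(w)$. Then Theorem \ref{main}(b) holds if and only if $w$ is a Muckenhoupt $A_\infty$ weight.
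\end{corollary}

\begin{proof}
For a single cube, \eqref{A} says that $w(Q)\le Cw(E)$ whenever $E\subset Q$ and $|E|\ge|Q|/2$. This is one of the standard definitions of $A_\infty$. Conversely, an $A_\infty$ weight lies in $A_{p/r}$ for small $r$, and then \eqref{FS} on $L^p(w)$ is the weighted $\ell^{1/r}$-valued maximal inequality of Andersen and John \cite{AJ}. Corollary \ref{weak} covers $L^{p,\infty}(w)$.
\end{proof}

The choice $w=1$ returns the theorem of \cite{He}. Our last result is the Euclidean analogue of \cite{JS}. For a rearrangement invariant $X$, let $D(s)$ be the norm of the dilation $g\mapsto g(\cdot/s)$. The upper Boyd index of $X$ is finite precisely when $D(s)<1$ for some $s<1$.

\begin{corollary}
If $X$ is rearrangement invariant, then Theorem \ref{main}(b), inequality \eqref{R}, and finiteness of the upper Boyd index are equivalent.
\end{corollary}

\begin{proof}
For an integer $s\ge1$ and $g$ of bounded support, $g(\cdot/s)$ is equimeasurable with a sum of $s^n$ translates of $g$. So $D(s)\le Cs^{n/\sigma}$ by \eqref{AR}, and the lower Boyd index is at least $\sigma$. Passing to maximal cubes, we see that the distribution function of $\sup_Q\la_Q\chi_{sQ}$ is at most $s^n$ times that of $\sup_Q\la_Q\chi_Q$. Since $\om_Q^b\le\sum_{l\ge0}2^{(1-l)b}\chi_{2^lQ}$, \eqref{D} holds for $b>n/\sigma$. Thus $X$ is doubling, and \eqref{R} is equivalent to $X\in A_\infty$ by Corollary \ref{RD} and Theorem \ref{main}.

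Assume \eqref{R}. If $g=\sum_i\la_i\chi_{Q_i}$ with disjoint dyadic cubes and $s<1$, then $g(\cdot/s)$ is equimeasurable with $\sum_i\la_i\chi_{sQ_i}$. By \eqref{small}, $\|g(\cdot/s)\|_X\le\frac12\|g\|_X$ for a small $s$ independent of $g$. Every decreasing rearrangement is an increasing limit of rearrangements of such functions, so $D(s)\le\frac12$.

Conversely, let the upper index be finite, fix $r<\sigma$, and let $g=\sum_i|g_i|\in X$. By \cite{FSvv}, the quasilinear operator $u\mapsto\sum_iM_r(ug_i/g)$, with $0/0=0$, is bounded on $L^p$ for $r<p<\infty$, with bounds independent of the $g_i$. Boyd's interpolation theorem for quasi-Banach spaces \cite{MS} makes it bounded on $X$. Taking $u=g$ gives \eqref{FS}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADR} E. Abakumov, E. Doubtsov, D. Rutsky, \emph{Square function characterization of Hardy-type spaces}, arXiv:2607.21977.

\bibitem{AJ} K. F. Andersen, R. T. John, \emph{Weighted inequalities for vector-valued maximal functions and singular integrals}, Studia Math. 69 (1980/81).

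\bibitem{Bang} T. Bang, \emph{A solution of the ``plank problem''}, Proc. Amer. Math. Soc. 2 (1951).

\bibitem{Bui} H.-Q. Bui, \emph{Weighted Besov and Triebel spaces: interpolation by the real method}, Hiroshima Math. J. 12 (1982).

\bibitem{CWYZ} D.-C. Chang, S. Wang, D. Yang, Y. Zhang, \emph{Littlewood--Paley characterizations of Hardy-type spaces associated with ball quasi-Banach function spaces}, arXiv:1911.04953.

\bibitem{FSvv} C. Fefferman, E. M. Stein, \emph{Some maximal inequalities}, Amer. J. Math. 93 (1971).

\bibitem{FS} C. Fefferman, E. M. Stein, \emph{$H^p$ spaces of several variables}, Acta Math. 129 (1972).

\bibitem{FKP} R. Fefferman, C. Kenig, J. Pipher, \emph{The theory of weights and the Dirichlet problem for elliptic equations}, Ann. of Math. 134 (1991).

\bibitem{G} L. Grafakos, \emph{Modern Fourier Analysis}, 2nd ed., Springer, 2009.

\bibitem{GW} R. F. Gundy, R. L. Wheeden, \emph{Weighted integral inequalities for the nontangential maximal function, Lusin area integral, and Walsh--Paley series}, Studia Math. 49 (1973/74).

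\bibitem{He} D. He, \emph{Square function characterization of weak Hardy spaces}, J. Fourier Anal. Appl. 20 (2014).

\bibitem{Hy} T. Hyt\"onen, \emph{The $A_2$ theorem: remarks and complements}, Contemp. Math. 612 (2014).

\bibitem{JS} W. B. Johnson, G. Schechtman, \emph{Martingale inequalities in rearrangement invariant function spaces}, Israel J. Math. 64 (1988).

\bibitem{L} A. K. Lerner, \emph{A pointwise estimate for the local sharp maximal function with applications to singular integrals}, Bull. London Math. Soc. 42 (2010).

\bibitem{LN} A. K. Lerner, F. Nazarov, \emph{Intuitive dyadic calculus: the basics}, Expo. Math. 37 (2019).

\bibitem{LP} A. K. Lerner, C. P\'erez, \emph{A new characterization of the Muckenhoupt $A_p$ weights through an extension of the Lorentz--Shimogaki theorem}, Indiana Univ. Math. J. 56 (2007).

\bibitem{LYJ} Y. Liang, D. Yang, R. Jiang, \emph{Weak Musielak--Orlicz Hardy spaces and applications}, Math. Nachr. 289 (2016).

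\bibitem{MS} S. J. Montgomery-Smith, \emph{The Hardy operator and Boyd indices}, arXiv:math/9412214.

\bibitem{P} J. Peetre, \emph{On spaces of Triebel--Lizorkin type}, Ark. Mat. 13 (1975).

\bibitem{R} D. V. Rutsky, \emph{$A_1$-regularity and boundedness of Riesz transforms in Banach lattices of measurable functions}, J. Math. Sci. 229 (2018).

\bibitem{SHYY} Y. Sawano, K.-P. Ho, D. Yang, S. Yang, \emph{Hardy spaces for ball quasi-Banach function spaces}, Dissertationes Math. 525 (2017).

\bibitem{SIN} Y. Sawano, M. Izuki, T. Noi, \emph{Vector-valued Hardy--Littlewood maximal inequalities on ball Banach function spaces}, arXiv:2608.15511.

\bibitem{Saw} E. T. Sawyer, \emph{Norm inequalities relating singular integrals and the maximal function}, Studia Math. 75 (1983).

\bibitem{WYYZ} S. Wang, D. Yang, W. Yuan, Y. Zhang, \emph{Weak Hardy-type spaces associated with ball quasi-Banach function spaces II: Littlewood--Paley characterizations and real interpolation}, arXiv:1906.03653.

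\bibitem{YYYZ} X. Yan, D. Yang, W. Yuan, C. Zhuo, \emph{Variable weak Hardy spaces and their applications}, J. Funct. Anal. 271 (2016).

\end{thebibliography}

\end{document}
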